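# A short proof of the Lee–Lim theorem on tame pro-$p$ extensions of number fields with cyclic $p$-class group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime and $F$ a number field of unit rank $r$ with non-trivial cyclic $p$-class group. The theorem of Lee and Lim says that the maximal pro-$p$ extension of $F$ unramified outside one tame prime is finite for most primes. We give a short proof, based on inverting one auxiliary prime. The proof improves their bound $p^{-\max\{r-1,1\}}$ to $p^{-(r+1)}$, needs no extra hypothesis for $p=3$, and gives the exact density of the primes for which the Galois group is powerful.

## 1. Introduction

Throughout, $p$ is an odd prime, $F$ is a number field with non-trivial cyclic $p$-class group, and $r$ is the rank of $\mathcal O_F^\times$. The letter $\mathfrak q$ denotes a prime of $F$ not dividing $p$. Let $G_{\mathfrak q}$ be the Galois group of the maximal pro-$p$ extension of $F$ unramified outside $\mathfrak q$.

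For a pro-$p$ group $G$, write $d(G)$ for the generator rank, $G'$ for the commutator subgroup, $\Phi(G)=G'G^p$ for the Frattini subgroup, and $\gamma_i(G)$ for the lower central series. All subgroups are taken closed. The group $G$ is *powerful* if $G'\subseteq G^p$.

Let $\mathfrak M$ be the set of primes $\mathfrak q$ that split, not necessarily completely, in the $p$-class field tower of $F$ and satisfy $d(G_{\mathfrak q})=2$. Let $\mathfrak M'\subseteq\mathfrak M$ consist of those with $G_{\mathfrak q}$ infinite. Write $D$ for Dirichlet density and $\overline D$ for upper Dirichlet density.

### Previous results

The main theorem of Lee and Lim [LL, Theorem 1.2] states that
$$D(\mathfrak M')/D(\mathfrak M)\le p^{-\max\{r-1,1\}},$$
provided that, for $p=3$, the field $F$ is not a complex quartic field containing $\zeta_3$. They also show that $G_{\mathfrak q}$ is powerful and finite when $\mathfrak q$ does not split in the tower [LL, Theorem 1.1]. In that non-split case, Liu and Xing [LX] determined $G_{\mathfrak q}$ for imaginary quadratic fields with $p$-class group of order $p$. I know of no other proof or improvement of the density bound.

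### What is new

**Theorem.** *There are finite Galois extensions $E_1\subset E_2$ of $F$, with $[E_2:E_1]=p^{r+1}$, such that the following hold for all $\mathfrak q$ with at most one exception.*

*(a) $\mathfrak q\in\mathfrak M$ if and only if $\mathfrak q$ splits completely in $E_1$.*

*(b) For $\mathfrak q\in\mathfrak M$, the group $G_{\mathfrak q}$ is powerful if and only if $\mathfrak q$ does not split completely in $E_2$. In that case $G_{\mathfrak q}$ is finite.*

*Consequently, the primes with $G_{\mathfrak q}$ not powerful have relative density exactly $p^{-(r+1)}$ in $\mathfrak M$, and*
$$\overline D(\mathfrak M')/D(\mathfrak M)\le p^{-(r+1)}.$$

Since $r+1\ge\max\{r-1,1\}$, this contains [LL, Theorem 1.2], with no excluded fields. It also covers the case $r=0$, where the argument of [LL] has a gap (see §3).

The simplification comes from inverting one prime $\mathfrak l$ that is inert in the Hilbert $p$-class field. This removes the $p$-class groups from the problem and makes the norm map on units surjective. Moreover, in a quotient of $G_{\mathfrak q}$ of exponent $p$, the Frobenius of $\mathfrak l$ has order at most $p$, so inverting $\mathfrak l$ loses no information about powerfulness.

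The proof in [LL] uses uniform pro-$p$ groups, the restricted Burnside problem, the Gras–Munnier theorem, the classification of $\mathbb Z_p[\mathbb Z/p]$-lattices, and a capitulation computation with cases according to the roots of unity. None of these is used here.

### Credits and prerequisites

Three ideas are taken from [LL]: proving finiteness through powerfulness, detecting non-powerfulness by a Heisenberg quotient, and using the operator $(\sigma-1)^{p-2}$. Inverting primes to kill a class group is a standard device of class field theory. The norm argument in Lemma 2 is the classical one behind Chevalley's ambiguous class number formula. The commutator computation in Lemma 1 is a piece of the known fact, going back to Huppert and Blackburn, that powerful two-generator $p$-groups are metacyclic (see [H, III.11]). All of these steps are proved below.

Besides Kummer theory and Burnside's basis theorem, we use these textbook results [N, Chapters I, VI, VII].

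* **Class field theory.** For a number field $k\supseteq F$, an abelian $p$-extension of $k$ unramified outside $\mathfrak q$ is tame. The Artin map therefore identifies the Galois group of the maximal such extension with the $p$-part of the ray class group $\mathrm{Cl}_k(\mathfrak q)$. In particular, open subgroups of $G_{\mathfrak q}$ have finite abelianization.
* **Hasse's norm theorem.** In a cyclic extension, an element that is a local norm everywhere is a norm.
* **Dirichlet's theorem.** If $S$ is a finite set of places containing the infinite ones, the $S$-units have rank $|S|-1$.
* **Chebotarev's theorem.** In a finite Galois extension $E/F$, every automorphism is a Frobenius at infinitely many primes, and the completely split primes have density $1/[E:F]$.

## 2. Proof of the theorem

### Powerful implies finite

**Lemma 1.** *If $G=G_{\mathfrak q}$ is powerful and $d(G)\le2$, then $G$ is finite.*

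*Proof.* The subgroup $G'$ is open, hence finitely generated, and it has finite abelianization. So it suffices to show that $G'$ is procyclic. By Burnside's theorem, it suffices to show that $P'$ is cyclic, where $P$ is the finite group $G/\Phi(G')$. Note that $P'$ is elementary abelian. Put $\gamma_i=\gamma_i(P)$.

If $x,y$ generate $P$, then $[x,y]$ generates $P'/\gamma_3$. In $P/\gamma_3$ we have
$$(uv)^p=u^pv^p[v,u]^{p(p-1)/2}=u^pv^p.$$
Since $[x,y]$ is a product of $p$-th powers, it follows that $P'=\langle z^p\rangle\gamma_3$ for some $z\in P$. View $P'$ as an $\mathbb F_p[P]$-module. For every $g\in P$,
$$[z^p,g]=[z,g]^{1+z+\dots+z^{p-1}}=[z,g]^{(z-1)^{p-1}}\in\gamma_{p+1}\subseteq\gamma_4 .$$
Thus $\gamma_3=[P',P]\subseteq\gamma_4$. Hence $\gamma_3=1$ and $P'=\langle z^p\rangle$. ∎

### The auxiliary prime

Let $H$ be the Hilbert $p$-class field of $F$, and let $K\subseteq H$ be the subfield of degree $p$ over $F$. A $p$-group with cyclic abelianization is cyclic, so every unramified Galois $p$-extension of $F$ lies in $H$. Hence $H$ is the whole $p$-class field tower of $F$, and it is also the Hilbert $p$-class field of $K$. As $H/F$ is cyclic, a prime splits in the tower if and only if it splits in $K$.

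Let $\sigma$ generate $\mathrm{Gal}(K/F)$ and put $T=\sigma-1$. Then
$$\Lambda:=\mathbb F_p[\mathrm{Gal}(K/F)]=\mathbb F_p[T]/(T^p),\qquad 1+\sigma+\dots+\sigma^{p-1}=T^{p-1}\ \text{ in }\Lambda .$$

**Fix a prime $\mathfrak l$ of $F$ that is inert in $H$.** It exists by Chebotarev's theorem. We also write $\mathfrak l$ for the prime $\mathfrak l\mathcal O_K$.

For $k\in\{F,K\}$, let $\mathcal O_k[1/\mathfrak l]$ be the ring of elements of $k$ integral outside $\mathfrak l$, and let $U_k$ be its unit group. The Frobenius of $\mathfrak l$ generates $\mathrm{Gal}(H/k)$. Therefore
$$\text{the class group }\mathrm{Cl}_k/\langle\mathfrak l\rangle\text{ of }\mathcal O_k[1/\mathfrak l]\text{ has order prime to }p.\tag{1}$$

### The fields $E_1$ and $E_2$

Consider the $\Lambda$-module $X=U_K/U_K^p\subseteq K^\times/K^{\times p}$, written additively.

**Lemma 2.** *The image of $U_F$ in $X$ is $T^{p-1}X$. For $1\le i\le p-1$, the space $T^iX/T^{i+1}X$ has dimension $r+1$.*

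*Proof.* Write $N=N_{K/F}$. For the first claim it suffices to show that $NU_K=U_F$.

Let $a\in U_F$. Then $a\mathcal O_F=\mathfrak l^n$, and $p\mid n$ because the class of $\mathfrak l$ has order divisible by $p$. Since $K/F$ is unramified of degree $p$, the element $a$ is a local norm everywhere. So $a=Nb$ with $b\in K^\times$.

The exponents of the fractional ideal $(b)$ of $\mathcal O_K[1/\mathfrak l]$ sum to zero on each $\sigma$-orbit of primes. Hence $(b)=\mathfrak b^{\sigma-1}$ for some fractional ideal $\mathfrak b$. By (1), $\mathfrak b^h=(\beta)$ for some $h$ prime to $p$. Then $b^h\beta^{1-\sigma}$ lies in $U_K$ and has norm $a^h$. Since also $a^p=Na$, we get $a\in NU_K$.

For the second claim, put $\delta=1$ if $\zeta_p\in F$ (equivalently, $\zeta_p\in K$), and $\delta=0$ otherwise. The fields $F$ and $K$ have $r+1$ and $p(r+1)$ infinite places, and each has one place above $\mathfrak l$. By Dirichlet's theorem,
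$$\dim U_F/U_F^p=r+1+\delta,\qquad \dim X=p(r+1)+\delta .$$
If $c\in F^\times\setminus F^{\times p}$ is a $p$-th power in $K$, then $K=F(\sqrt[p]{c})$, and normality forces $\delta=1$. So, by Kummer theory, the kernel of $U_F/U_F^p\to X$ has dimension at most $\delta$. Hence $\dim T^{p-1}X\ge r+1$.

Put $e_i=\dim T^iX/T^{i+1}X$. Multiplication by $T$ maps each of these quotients onto the next, so
$$e_0\ge e_1\ge\dots\ge e_{p-1}\ge r+1 .$$
Their sum is at most $p(r+1)+1$. Thus $e_i=r+1$ for all $i\ge1$. ∎

Define
$$E_j=K\bigl(\zeta_p,\sqrt[p]{T^{p-j}X}\bigr)\qquad(j=1,2).$$
These fields are Galois over $F$, since $T^{p-j}X$ is stable under $\sigma$. As $[K(\zeta_p):K]$ is prime to $p$, the group $X$ embeds in $K(\zeta_p)^\times/K(\zeta_p)^{\times p}$. Kummer theory and Lemma 2 give
$$[E_1:K(\zeta_p)]=[E_2:E_1]=p^{r+1}.\tag{2}$$

### One formula from class field theory

Let $\mathfrak q\ne\mathfrak l$ and $G=G_{\mathfrak q}$. For $k\in\{F,K\}$, let $L_k$ be the maximal elementary abelian $p$-extension of $k$ that is unramified outside $\mathfrak q$ and in which $\mathfrak l$ splits completely. Put
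$$A_k=\mathrm{Gal}(L_k/k),\qquad R_k=(\mathcal O_k/\mathfrak q\mathcal O_k)^\times\otimes\mathbb F_p .$$
The Artin map identifies $A_k$ with $(\mathrm{Cl}_k(\mathfrak q)/\langle\mathfrak l\rangle)\otimes\mathbb F_p$. The definition of the ray class group gives the exact sequence
$$U_k\to(\mathcal O_k/\mathfrak q\mathcal O_k)^\times\to \mathrm{Cl}_k(\mathfrak q)/\langle\mathfrak l\rangle\to\mathrm{Cl}_k/\langle\mathfrak l\rangle\to1 .$$
By (1), we obtain a $\mathrm{Gal}(k/F)$-equivariant isomorphism
$$A_k\cong\operatorname{coker}(U_k\to R_k).\tag{3}$$
Part (a) comes from the case $k=F$, and part (b) from the case $k=K$.

### Proof of (a)

The group $A_F$ is the quotient of $G/\Phi(G)$ by the Frobenius of $\mathfrak l$. This Frobenius is non-trivial because $\mathfrak l$ is inert in $K$. So $d(G)=1+\dim A_F$. As $R_F$ is cyclic, (3) gives $d(G)\le 2$ and
$$d(G)=2\iff \mathrm N\mathfrak q\equiv1\pmod p\ \text{ and every element of }U_F\text{ is a }p\text{-th power mod }\mathfrak q.\tag{4}$$
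By Hensel's lemma, the right side says that $\mathfrak q$ splits completely in $F(\zeta_p,\sqrt[p]{U_F})$. Hence $\mathfrak q\in\mathfrak M$ if and only if $\mathfrak q$ splits completely in $K(\zeta_p,\sqrt[p]{U_F})$. By Lemma 2, this field is $E_1$.

### Proof of (b)

Let $\mathfrak q\in\mathfrak M$ and put $m=\dim A_K$. Since $\mathfrak q$ splits in $K$ and $\mathrm N\mathfrak q\equiv1\pmod p$, the group $R_K$ is a product of $p$ groups of order $p$, permuted cyclically by $\sigma$. Thus $R_K\cong\Lambda$.

By (3), the image of $X$ in $R_K$ is a submodule of codimension $m$. The only such submodule is $T^mR_K$. In particular $A_K\cong\Lambda/T^m\Lambda$. By Hensel's lemma, $\mathfrak q$ splits completely in $E_2$ exactly when $T^{p-2}X$ maps to zero in $R_K$, that is, when $T^{p-2+m}R_K=0$. So
$$\mathfrak q\text{ splits completely in }E_2\iff m\ge2 .$$
It remains to show that $G$ is not powerful exactly when $m\ge2$.

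Suppose that $G$ is not powerful. Then the pro-$p$ group $G/G^p$ is non-abelian, and hence so is $P=G/G^p\gamma_3(G)$. The group $P$ has two generators, class two and exponent $p$, so it has order $p^3$. Write $P=\mathrm{Gal}(L/F)$. Since $G^p\gamma_3(G)\subseteq\Phi(G)$, the field $L$ contains $K$, and $\mathrm{Gal}(L/K)\cong(\mathbb Z/p)^2$.

The prime $\mathfrak l$ is unramified in $L/F$, and its residue degree is at most $p$ because $P$ has exponent $p$. Its residue degree in $K/F$ is already $p$. So $\mathfrak l$ splits completely in $L/K$. Therefore $L\subseteq L_K$ and $m\ge2$.

Conversely, suppose that $m\ge2$. (This direction is needed only for the exact density.) The extension $L_K/F$ is Galois. A decomposition group of $\mathfrak l$ in it maps isomorphically onto $\mathrm{Gal}(K/F)$, so
$$\mathrm{Gal}(L_K/F)\cong(\Lambda/T^m\Lambda)\rtimes\langle\sigma\rangle .$$
Thus $G$ maps onto $(\Lambda/T^2\Lambda)\rtimes\langle\sigma\rangle$. This is the Heisenberg group of order $p^3$, which is non-abelian of exponent $p$. So $G$ is not powerful.

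The finiteness assertion in (b) is Lemma 1.

### The densities

By (a), (b), (2) and Chebotarev's theorem, the primes with $G_{\mathfrak q}$ not powerful have relative density
$$\frac{[E_1:F]}{[E_2:F]}=p^{-(r+1)}$$
in $\mathfrak M$. By Lemma 1, they include all of $\mathfrak M'$. This proves the theorem. ∎

## 3. Complements

**Primes that do not split in the tower.** For completeness we also prove [LL, Theorem 1.1], by essentially the original argument.

Suppose that $\mathfrak q$ is inert in $H$, and choose $\mathfrak l\ne\mathfrak q$. An abelian $p$-extension of $F$ that is unramified outside $\mathfrak q$ and completely split at $\mathfrak q$ lies in $H$, so it is trivial. Hence a decomposition group at $\mathfrak q$ maps onto $G/G'$, and it equals $G=G_{\mathfrak q}$ by Burnside's theorem.

By tameness, $G$ is generated by elements $\varphi,\tau$ with $\varphi\tau\varphi^{-1}=\tau^{\mathrm N\mathfrak q}$. So $G'=\langle\tau^{\mathrm N\mathfrak q-1}\rangle$ is open and abelian, and $G$ is finite. Either $G$ is cyclic, or $p\mid\mathrm N\mathfrak q-1$ by (4). In both cases $G$ is powerful.

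This argument and (4) remain valid for $p=2$, with real places kept real and "powerful" meaning $G'\subseteq G^4$. Indeed, if $d(G)=2$, then (4) makes $-1$ a square modulo $\mathfrak q$, so $4\mid\mathrm N\mathfrak q-1$.

**Absolute density.** Return to odd $p$. A prime $\mathfrak q\notin\mathfrak M$ is either inert in $H$ or has $G_{\mathfrak q}$ cyclic, so $G_{\mathfrak q}$ is powerful and finite. Among all primes of $F$, those with $G_{\mathfrak q}$ not powerful therefore have density exactly
$$\frac1{[E_2:F]}=\frac{1}{[F(\zeta_p):F]\;p^{2r+3}} .$$
This number bounds the upper density of the primes with $G_{\mathfrak q}$ infinite, which sharpens the final corollary of [LL]. No claim is made that the non-powerful groups are infinite.

**The case $r=0$ in [LL].** For a number field $k$, let $V(k)$ be the group of elements of $k^\times$ that generate the $p$-th power of a fractional ideal. Lee and Lim bound $D(\mathfrak M')/D(\mathfrak M)$ by the proportion of elements of $V(K)/V(F)K^{\times p}$ killed by $T^{p-2}$. Their estimate of this proportion (Proposition 4.10 of the arXiv version) is argued only for $r\ge1$, and it can fail for $r=0$.

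To see this, let $F$ be imaginary quadratic with $p$-class group of order $p$. Then $\zeta_p\notin K$ and $K$ has class number prime to $p$, so $V(K)/K^{\times p}$ has dimension $p-1$. The image of $V(F)$ has dimension $1$. The quotient has dimension $p-2$, so $T^{p-2}$ kills all of it and the proportion is $1$. The theorem above shows that the bound $1/p$ stated in [LL, Theorem 1.2] nevertheless holds for these fields.
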